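\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\bar{\overline}

\begin{document}
\title{An elementary proof of the Singh--Swanson theorem on integral closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Singh--Swanson algorithm terminates at the integral closure, using only the ascending chain condition and the basic properties of integral elements.
\end{abstract}
\maketitle

Singh and Swanson~\cite{SS}, extending work of Leonard and Pellikaan~\cite{LP}, showed that the integral closure of a reduced affine ring of prime characteristic can be reached through a descending chain of modules $V_0\supseteq V_1\supseteq\cdots$. The difficulty is that descending chains in a Noetherian module need not stabilize. The proof in~\cite{SS}, which is the only one we know of in this generality, handles this with the Rees valuations of a principal ideal; it thus rests on the existence of finitely many discrete valuations that determine the integral closures of all powers of the ideal. We observe that the products $V_1V_2\cdots V_e$ form an \emph{ascending} chain with a common denominator, and that the theorem follows at once. The argument uses no valuations, no integral closures of ideals, and no structure theory of normal rings.

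The algorithm, and the short proof that its steps can be carried out, are from~\cite{SS}. Our last step is the classical fact that an element preserving a finitely generated faithful module is integral; this fact also underlies the algorithms that enlarge the ring successively, such as~\cite{deJong,GLS}. We have not seen the chain of products used before.

Section~1 contains the proof. Section~2 spells out the requirements on the ground field, and has an example.

\section{The algorithm and its termination}

The following is \cite[Theorem~1.1]{SS}. As there, computing over a field of characteristic $p$ is understood to include computing preimages of ideals under the Frobenius map. For a finite field, or any perfect field with algorithmic arithmetic, this is automatic. For an imperfect field it is forced by assertion~(1) itself; see Remarks~\ref{rem:frobenius} and~\ref{rem:necessary}.

\begin{theorem}[Singh--Swanson]
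\label{thm:main}
Let $K$ be a computable field of characteristic $p>0$, let $R$ be a reduced finitely generated $K$-algebra, and write $\bar{R}$ for its integral closure in its total ring of fractions. Fix a nonzerodivisor $D\in R$ such that $D\bar{R}\subseteq R$, and put
\[
V_0=\frac{1}{D}R\,,\qquad V_{e+1}=\{f\in V_e\mid f^p\in V_e\}\quad\text{ for }e\ge0\,.
\]
\begin{enumerate}
\item There is an algorithm that constructs the $R$-modules $V_e$.
\item The chain $V_0\supseteq V_1\supseteq V_2\supseteq\cdots$ is eventually constant, and $V_e=\bar{R}$ whenever $V_e=V_{e+1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:basic}
By induction on $e$, each $V_e$ is an $R$-module containing $\bar{R}$: the Frobenius map $F\colon f\mapsto f^p$ is a ring homomorphism, and it takes $\bar{R}$ into itself. In particular, $1\in V_e$ for all $e$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
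(1) Let $U_e$ be the ideal $DV_e$ of $R$. For $r\in R$, the condition $(r/D)^p\in V_e$ says that $r^p\in D^{p-1}U_e$. Thus $U_0=R$ and
\[
U_{e+1}=U_e\cap F^{-1}\big(D^{p-1}U_e\big)\,,
\]
so generators for $U_{e+1}$ can be computed from generators for $U_e$.

\medskip

(2) We first show, by induction on $e$, that
\begin{equation}
\label{eqn:key}
Df_1f_2\cdots f_e\in\bar{R}\qquad\text{ whenever }f_i\in V_i\text{ for }1\le i\le e\,.
\end{equation}
For $e=0$ this reads $D\in\bar{R}$. For $e\ge1$, write
\[
(Df_1f_2\cdots f_e)^p=D^{p-2}\cdot\big(Df_1^p\big)\cdot\big(Df_2^p\cdots f_e^p\big)\,.
\]
Since $f_i^p\in V_{i-1}$ for each $i$, the middle factor lies in $R$, and the last factor lies in $\bar{R}$ by the inductive hypothesis. An element with an integral $p$-th power is integral, so~\eqref{eqn:key} holds.

Now let $M_e$ be the product $V_1V_2\cdots V_e$ of $R$-submodules of the total ring of fractions. As each $V_i$ contains $1$, and $D\bar{R}\subseteq R$, we obtain from~\eqref{eqn:key} that
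\[
1\in M_1\subseteq M_2\subseteq M_3\subseteq\cdots\subseteq\frac{1}{D^2}R\,.
\]
The module on the right is Noetherian, so $M_n=M_{n+1}=M_nV_{n+1}$ for some~$n$. Every $f\in V_{n+1}$ then satisfies $fM_n\subseteq M_n$. Hence $R[f]\subseteq M_n$, so $R[f]$ is a finitely generated $R$-module, and $f$ is integral over $R$. Together with Remark~\ref{rem:basic}, this gives $V_e=\bar{R}$ for all $e>n$.

Finally, if $V_e=V_{e+1}$, then the recursion makes the chain constant from $V_e$ onward, so $V_e$ is the eventual value $\bar{R}$.
\end{proof}

\begin{remark}
The proof of (2) applies verbatim to any Noetherian ring $R$ of prime characteristic with a nonzerodivisor $D$ such that $D\bar{R}\subseteq R$. The valuations in~\cite{SS} do give something beyond the statement of the theorem, namely that $V_e=\bar{R}$ once $p^e$ exceeds the value of $D$ under each Rees valuation of $DR$. We do not recover this estimate, which the algorithm does not use.
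\end{remark}

\section{Implementation and an example}

Let $K$ be a field of characteristic $p$ with algorithmic arithmetic, meaning that its elements can be enumerated, added, multiplied, and tested for equality. Gr\"obner bases then compute intersections of submodules of finitely generated free modules over $K[x_1,\dots,x_n]$, and decide membership in them. Consider the following form of Seidenberg's condition (P) from~\cite{Seidenberg}:

\medskip\noindent\textbf{(P)} Given $a_1,\dots,a_s,b\in K$, one can decide whether $b\in K^p(a_1,\dots,a_s)$.

\medskip\noindent
This holds trivially when $K$ is perfect. The next two remarks show that (P), the computability of Frobenius preimages, and Theorem~\ref{thm:main}(1) are all equivalent. Hence the convention of Section~1 excludes no field over which the theorem is true. Matsumoto~\cite{Matsumoto} used Frobenius preimages to compute radicals, and the analogous equivalence for radicals is proved in~\cite{FGT}.

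\begin{remark}
\label{rem:frobenius}
Assume (P). We show how to compute Frobenius preimages. Lifting to a polynomial ring $A=K[x_1,\dots,x_n]$, we are given an ideal $I=(g_1,\dots,g_m)$ of $A$, and seek generators for $\{f\in A\mid f^p\in I\}$.

Run through the coefficients of the $g_j$, using (P) to retain those that are not in the field generated by $K^p$ and the ones already retained. This yields $a_1,\dots,a_s$ such that $L=K^p(a_1,\dots,a_s)$ contains all the coefficients and has degree $p^s$ over $K^p$. Put $B=L[x_1,\dots,x_n]$. The monomials $b_1=1,b_2,\dots,b_N$ in the $a_i$ and $x_i$ with all exponents less than $p$ form a basis of $B$ over the subring $\{h^p\mid h\in A\}$. So there are unique $c_{jkl}\in A$ with
\[
b_kg_j=\sum_{l=1}^N c_{jkl}^p\,b_l\,,
\]
and they can be found by enumeration.

An $L$-linear retraction of $K$ onto $L$, applied to coefficients, shows that $I\cap B=(g_1,\dots,g_m)B$. Therefore $f^p\in I$ if and only if $f^p=\sum_{j,k}h_{jk}^pb_kg_j$ for some $h_{jk}\in A$. Comparing coefficients of the $b_l$ and taking $p$-th roots, this is equivalent to
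\[
(f,0,\dots,0)\ \in\ \sum_{j,k}A\cdot(c_{jk1},\dots,c_{jkN})\,.
\]
The preimage is thus obtained by intersecting two explicit submodules of the free $A$-module of rank $N$.
\end{remark}

\begin{remark}
\label{rem:necessary}
Conversely, suppose an algorithm constructs $V_e$ from $e$, $D$, and a presentation of $R$ over $K$. We deduce (P) by induction on $s$. The inductive hypothesis lets us discard redundant elements, and so assume that $a_i\notin K^p(a_1,\dots,a_{i-1})$ for each $i$. Then
\[
E=K[t_1,\dots,t_s]/(t_1^p-a_1,\dots,t_s^p-a_s)
\]
is a field with $E^p=K^p(a_1,\dots,a_s)$. Take
\[
R=E[x,y]/(x^{p+1}-y^p+b)\qquad\text{and}\qquad D=x^p\,.
\]

If $b=c^p$ with $c\in E$, then $x\mapsto z^p$ and $y\mapsto c+z^{p+1}$ identify $R$ with $E[z^p,z^{p+1}]$. This domain is not normal, and $D=z^{p^2}$ multiplies $\bar{R}=E[z]$ into $R$. If $b\notin E^p$, then $y^p-b$ is irreducible over $E$, so $R$ is a domain by Eisenstein's criterion. In this case $R$ is regular, because $R[1/x]$ is smooth over $E$ and $xR$ is a maximal ideal; so $\bar{R}=R$.

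In both cases $R$ and $D$ are valid input. Computing until $V_e=V_{e+1}$, and then testing whether $V_e=R$, decides whether $b\in E^p$.

Condition (P) can fail, by a construction in the style of Fr\"ohlich and Shepherdson~\cite{FS}. Let $H\subseteq\NN$ be recursively enumerable but undecidable, and let $K$ be the subfield of $\FF_p(z_0,z_1,\dots)$ generated by all the $z_i^p$ and by the $z_i$ with $i\in H$. Then $K$ has algorithmic arithmetic, while $z_i^p\in K^p$ exactly when $i\in H$.
\end{remark}

\begin{example}
The two chains are easy to see for $R=\FF_p[t]$ and $D=t^m$. Here
\[
V_e=t^{-\lfloor m/p^e\rfloor}R\qquad\text{and}\qquad M_e=t^{-m_e}R\,,\quad\text{ where }\ m_e=\sum_{i=1}^e\lfloor m/p^i\rfloor\,.
\]
Each $V_e$ that is larger than $\bar{R}=R$ makes the product grow, while~\eqref{eqn:key} amounts to the bound $m_e\le m$.
\end{example}

\end{document}
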